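\documentclass{elsarticle}
\usepackage{amsmath,amssymb,enumerate}

\newtheorem{thm}{Theorem}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{df}[thm]{Definition}
\newtheorem{que}[thm]{Question}
\newenvironment{proof}{\noindent{\bf Proof.}}{\nolinebreak\hfill$\square$\medskip}

\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}
\newcommand{\restr}{\mathord{\upharpoonright}}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\C}{\mathcal{C}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\MLR}{{\rm MLR}}
\newcommand{\CR}{{\rm CR}}
\newcommand{\SR}{{\rm SR}}
\newcommand{\WR}{{\rm WR}}
\DeclareMathOperator{\Low}{Low}

\begin{document}

\title{A recursively random set covered by every nonrecursive oracle}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
\noindent
We answer a question from the Logic Blog 2014 by constructing a recursively
random set that is not recursively random relative to any nonrecursive oracle.
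Thus the theorem of Nies that only the recursive sets are low for recursive
randomness has one witness which serves for all oracles. The main new
ingredient is a function that dominates all recursive functions and yet is
escaped by some function in every hyperimmune degree.

The same set is Schnorr random relative to exactly the recursively traceable
oracles. Of the ten lowness notions arising from Martin-L\"of, recursive,
Schnorr and Kurtz randomness, we show that exactly three have such a single
witness.
\end{abstract}

\maketitle

\section{Introduction}

\noindent
A recurring question in algorithmic randomness is how much an oracle has to
know in order to find a pattern in a random set. For Martin-L\"of randomness
and for Schnorr randomness there are nonrecursive oracles which never find one.
Recursive randomness, also called computable randomness, is different.
Nies~\cite{Nies05} proved that for every nonrecursive $A$, some recursively
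random set fails to be recursively random relative to $A$. In his proof the
random set depends on the oracle, and a question in the Logic Blog
2014~\cite[Section~1]{Blog} asks whether this is unavoidable. We show in
Theorem~\ref{main} that one set works for all nonrecursive oracles.

Our starting point is the work of Kjos-Hanssen, Stephan and
Terwijn~\cite[Section~3]{KST} on covering the recursive sets. They observe that
an oracle of hyperimmune degree can use a fast growing function as a time
limit. It then computes infinitely many values of each recursive set, which is
enough to win by betting. They treat the hyperimmune-free oracles separately,
using truth-table martingales and adversary sets, that is, sets along which a
given martingale does not grow. We keep this division, and we apply the time
limit to a random set that is pieced together from adversary moves. The
obstacle is that these moves take more time than any recursive function allows.
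Theorem~\ref{slow} removes this obstacle.

The books of Downey and Hirschfeldt~\cite{DH} and Nies~\cite{Nies09} contain
the standard facts on Martin-L\"of, Schnorr and Kurtz randomness used below.
We write $\lambda$ for the empty string, $X\restr n$ for the first $n$ bits of
$X$, and $\mu$ for the uniform measure on $2^\omega$. The join $Y\oplus Z$ is
the sequence $Y(0)Z(0)Y(1)Z(1)\ldots$. The halting problem is $K$, and
$\varphi_e$ is the $e$-th partial recursive function. Finite sets and
closed-open sets are always given by canonical indices. In statements about
natural numbers, ``almost all'' means all but finitely many.

\begin{df}\rm
A \emph{supermartingale} is a function $M$ from $2^{<\omega}$ to the
nonnegative rationals such that, for all $\sigma$,
\[
M(\sigma0)+M(\sigma1)\leq 2M(\sigma).
\]
It is a \emph{martingale} if equality always holds, and it \emph{succeeds on}
$X$ if the values $M(X\restr n)$ are unbounded. Following~\cite{KST}, an oracle
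$A$ \emph{covers} a class if some $A$-recursive martingale succeeds on all its
members. A set $X$ is \emph{recursively random relative to} $A$ if $A$ does not
cover $\{X\}$.
\end{df}

\noindent
It is well known that the last notion stays the same if one allows real values
or supermartingales, and that it implies Schnorr randomness relative to $A$.
A \emph{truth-table martingale} is an oracle machine that computes a total
martingale $M^E$ from every oracle $E$.

\begin{df}\rm
A function $t$ \emph{dominates} $g$ if $g(n)\leq t(n)$ for almost all $n$;
otherwise $g$ \emph{escapes} $t$. A set $A$ has \emph{hyperimmune degree} if
some $g\leq_T A$ escapes every recursive function, and is
\emph{hyperimmune-free} otherwise. It is \emph{recursively traceable} if there
is a recursive function $p$ such that for every $f\leq_T A$ there is a
recursive sequence of finite sets $D_n$ with $|D_n|\leq p(n)$ and $f(n)\in D_n$
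for all $n$.
\end{df}

\section{Solution to an Open Problem}

\noindent
Several questions on recursive randomness are collected
in~\cite[Section~1]{Blog}. Bauwens~\cite{Bauwens} answered the one on van
Lambalgen's Theorem, and Liu~\cite{Liu} answered those on PA-completeness and
on the reducibility induced by recursive randomness. To our knowledge, the
following one has remained open.
\begin{quote}
Is every recursively random set also recursively random relative to some
nonrecursive oracle?
\end{quote}
The strongest earlier result towards a negative answer that we know of is due
to Bienvenu, Delle Rose and Steifer~\cite{BDS}. They built a recursively random
set, even a partial-recursively random one, which is recursively random
relative to only a null class of oracles.

We deal first with the oracles of hyperimmune degree and then with the
hyperimmune-free ones. The next proposition lists three standard facts.

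\begin{prop}\label{facts}
\begin{enumerate}[\rm (a)]
\item If $A$ is hyperimmune-free and $f\leq_T A$, then $f=\Gamma^A$ for an
oracle machine $\Gamma$ that is total on every oracle.
\item If $C_0,C_1,\ldots$ is an $A$-recursive sequence of closed-open sets with
$\mu(C_n)\leq (n+1)^2\,2^{-n}$, then a set that is Schnorr random relative to
$A$ lies in only finitely many $C_n$.
\item If $Y\oplus Z$ is recursively random relative to $A$, then so is $Y$.
The same holds for Schnorr randomness.
\end{enumerate}
\end{prop}

\noindent
For (b), note that the classes $\bigcup_{n\geq m}C_n$ have uniformly
$A$-recursive measures which tend to $0$ effectively.

Given countably many functions that escape all recursive functions, it is easy
to find a function which dominates the recursive functions and is escaped by
each of the given ones. The next theorem handles all hyperimmune degrees at
once. The idea is to let $t$ overtake the recursive functions extremely late.
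A function $g$ below $t$ can then overtake them only at very large arguments.
These arguments are large enough to tell, in the limit, which programs are
total, and with this information $g$ computes a second function which does
escape $t$. Csima and Montalb\'an~\cite{CM} used a very slowly growing function
in a similar spirit to characterise the $K$-trivial sets.

\begin{thm}\label{slow}
There is a function $t$ that dominates every recursive function, such that
every set of hyperimmune degree computes a function escaping $t$.

Moreover, from an index of a recursive function $f$, the oracle $K'$ can
compute a number from which on $f(n)\leq t(n)$.
\end{thm}

\begin{proof}
Call $e$ \emph{total} if $\varphi_e$ is total. Let $b_e(n)$ be the least $s>n$
such that, for all $x\leq n$, the computation $\varphi_e(x)$ halts within $s$
steps with a value less than $s$. Let $b_e(n)=\infty$ if there is no such $s$.
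The relation $b_e(n)\leq s$ is recursive. If $e$ is total, then $b_e$ is a
recursive function and $b_e(n)>\varphi_e(n)$ for all $n$.

Let $d(e)$ be the least argument on which $\varphi_e$ is undefined, and let
$d(e)=0$ if $e$ is total. Thus
\begin{equation}\label{totality}
\text{for } n\geq d(e):\qquad e \text{ is total} \iff b_e(n)<\infty .
\end{equation}
Define
\begin{align*}
R(n)&=\max\bigl(\{n+1\}\cup\{b_e(x): e,x\leq n \text{ and } b_e(x)<\infty\}\bigr),\\
F(e)&=R^{3e}(0)+\max\{d(i):i\leq e\},
\end{align*}
where $R^k$ is the $k$-th iterate of $R$. The function $R$ is nondecreasing
and $R(n)>n$. Hence $R^k(0)$ is strictly increasing in $k$, the function $F$ is
strictly increasing, and $F(e)\geq e$.

Let $e_0$ be total. Given $e_j$, let $e_{j+1}>e_j$ be an index of the recursive
function
\[
n\mapsto\max\{b_i(n): i\leq e_j \text{ and $i$ is total}\}.
\]
Then $b_{e_{j+1}}\geq b_i$ for every total $i\leq e_j$, and in particular
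$b_{e_0}\leq b_{e_1}\leq\ldots$ pointwise. Now put
\[
t(n)=b_{e_j}(n)-1,\quad\text{where $j$ is least with } n<F(e_{j+1}).
\]
This function has the following properties.
\begin{enumerate}[(i)]
\item If $i\leq e_j$ is total and $n\geq F(e_{j+1})$, then
$t(n)\geq b_{e_{j+1}}(n)-1\geq\varphi_i(n)$.
\item If $n<F(e_{j+1})$, then $t(n)<b_{e_j}(n)$.
\item If $n\geq F(e_1)$, then $t(n)\leq R(n)$. Indeed, the $j$ in the
definition of $t(n)$ then satisfies $e_j\leq F(e_j)\leq n$.
\end{enumerate}
By (i), $t$ dominates every recursive function. The last sentence of the
theorem also follows from (i), since $K'$ computes $F$ and can choose the
$e_j$.

Assume for a contradiction that $A$ has hyperimmune degree and that $t$
dominates every $A$-recursive function. Fix $g\leq_T A$ escaping all recursive
functions. Define \emph{markers} by $m_0=0$ and
\[
m_{e+1}=
\begin{cases}
\text{the least $x>m_e$ with } b_e(x)\leq g(x) & \text{if $e$ is total,}\\
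m_e+1 & \text{otherwise.}
\end{cases}
\]
They exist by the choice of $g$. They are strictly increasing, so $m_e\geq e$.
We derive a lower bound and an upper bound on them which are incompatible.

First we prove the lower bound. As $t$ dominates $g$, for almost all $j$ the
number $x=m_{e_j+1}$ satisfies $b_{e_j}(x)\leq g(x)\leq t(x)$. Then
$x\geq F(e_{j+1})$ by (ii). For every $e$ with $e_j<e\leq e_{j+1}$ it follows
that $m_e\geq x\geq F(e)$. So there is a number $a$ such that
\begin{equation}\label{lower}
m_e\geq F(e)\qquad\text{for all } e\geq a .
\end{equation}
In particular $m_e\geq d(e)$ for these $e$. By (\ref{totality}), the definition
of $R$ and $e\leq m_e$, we obtain
\begin{equation}\label{test}
\text{for } e\geq a \text{ and } s\geq R(m_e):\qquad
e \text{ is total}\iff b_e(m_e)\leq s .
\end{equation}

Second we approximate the markers, using $a$ and $m_a$ as constants. For each
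$s$ let $m_{a,s}=m_a$. For $e\geq a$, if $m_{e,s}$ is undefined then so is
$m_{e+1,s}$. If $m_{e,s}$ is defined, there are two cases.
\begin{itemize}
\item If $b_e(m_{e,s})>s$, let $m_{e+1,s}=m_{e,s}+1$.
\item If $b_e(m_{e,s})\leq s$, let $m_{e+1,s}$ be the least $x$ with
$m_{e,s}<x\leq s$ and $b_e(x)\leq g(x)$. It is undefined if there is no
such~$x$.
\end{itemize}
All searches are bounded, so $A$ can decide whether $m_{e,s}$ is defined.

Suppose that $e\geq a$, $s\geq R(m_e)$ and $m_{e,s}=m_e$. If $e$ is not total,
then by (\ref{test}) the first case applies, and $m_{e+1,s}=m_{e+1}\leq s$.
If $e$ is total, then the second case applies. So in both cases $m_{e+1,s}$
equals $m_{e+1}$ if $m_{e+1}\leq s$, and is undefined otherwise. Since
$s\geq R(m_{e+1})$ implies both $s\geq R(m_e)$ and $s\geq m_{e+1}$, induction
on $e$ shows that $m_{e,s}=m_e$ whenever $s\geq R(m_e)$. Consequently
\begin{equation}\label{defined}
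\text{for } e\geq a \text{ and } s\geq R(m_e):\qquad
m_{e+1,s} \text{ is defined}\iff m_{e+1}\leq s .
\end{equation}

Third we prove the upper bound. Let
\[
h(n)=\text{the least $s\geq n$ such that $m_{a+n+1,s}$ is defined}.
\]
By (\ref{defined}) every sufficiently large $s$ qualifies, so $h$ is a total
$A$-recursive function. Let $e\geq a$, $n=R(m_e)$ and $s=h(n)$. As $n>e$, the
value $m_{e+1,s}$ is defined. As $s\geq R(m_e)$, it follows from
(\ref{defined}) that $m_{e+1}\leq s$. By assumption $t$ dominates $h$. Together
with (iii) this gives
\[
m_{e+1}\leq h(R(m_e))\leq t(R(m_e))\leq R^2(m_e)
\]
for all $e$ from some $e'$ on. Let $c=m_{e'}$. Then $m_{e'}\leq R^c(0)$, and
so $m_e\leq R^{2e+c}(0)$ for all $e\geq e'$. On the other hand, (\ref{lower})
gives $m_e\geq R^{3e}(0)$ for all $e\geq a$. For $e>\max\{a,c,e'\}$ this is a
contradiction.
\end{proof}

\noindent
Next we turn $t$ into a random set. One half of this set will be prescribed in
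advance, because it is needed for the hyperimmune-free oracles. We therefore
have to change our strategy infinitely often without letting the martingales
profit from the prescribed half. The following proposition provides safe
moments for this. Its proof is the usual argument of restarting a strategy
after each gain; compare Bienvenu and Miller~\cite{BM}.

\begin{prop}\label{restart}
Let $Y$ be recursively random and let $0<c<c'$ be rational. For
$|\sigma|\geq\ell$, let $S_\ell(\sigma)$ be a positive rational, recursive in
$\ell$ and $\sigma$, such that
$S_\ell(\sigma0)+S_\ell(\sigma1)\leq 2S_\ell(\sigma)$. If
$S_\ell(Y\restr\ell)\leq c$ for almost all $\ell$, then there are infinitely
many $\ell$ such that $S_\ell(Y\restr n)\leq c'$ for all $n\geq\ell$.
\end{prop}

\begin{proof}
Otherwise there is an $\ell^*$ such that every $\ell\geq\ell^*$ satisfies
$S_\ell(Y\restr\ell)\leq c$ and $S_\ell(Y\restr n)>c'$ for some $n>\ell$.
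We define a supermartingale $W$, together with a pointer for each string of
length at least $\ell^*$. Let $W(\sigma)=1$ for $|\sigma|\leq\ell^*$, and give
the strings of length $\ell^*$ the pointer $\ell^*$. If $\sigma$ has the
pointer $\ell$ and $i\in\{0,1\}$, let
\[
W(\sigma i)=W(\sigma)\cdot S_\ell(\sigma i)/S_\ell(\sigma).
\]
The pointer of $\sigma i$ is $|\sigma|+1$ if $S_\ell(\sigma i)>c'$, and it is
$\ell$ otherwise.

Then $W$ is a total recursive supermartingale. Along $Y$ the pointer moves
infinitely often, and from one move to the next $W$ is multiplied by more than
$c'/c$. So $W$ succeeds on $Y$, a contradiction.
\end{proof}

\noindent
Building a highly compressible recursively random set from adversary moves is a
standard method; see Lathrop and Lutz~\cite{LL}. Bedregal and Nies~\cite{BN}
used such moves, with a time limit, against one given oracle of hyperimmune
degree. In the version below the time limit is met at almost every length, so
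that it does not matter where the oracle escapes it.

\begin{thm}\label{reply}
Let $Y$ be recursively random and let $t$ dominate every recursive function.
There is a set $Z$ such that $Y\oplus Z$ is recursively random, but is not
Schnorr random relative to any oracle that computes a function escaping~$t$.
\end{thm}

\begin{proof}
Let $M_1,M_2,\ldots$ be a noneffective list of all recursive martingales with
initial capital $1$. A \emph{rule} is a recursive map
$r:2^{<\omega}\to 2^{<\omega}$ such that $r(\lambda)=\lambda$ and $r(\sigma i)$
is either $r(\sigma)i0$ or $r(\sigma)i1$. So a rule adds one bit of reply after
each bit of its input.

We construct numbers $\ell_0<\ell_1<\ldots$, rules $r_0,r_1,\ldots$ and
positive rationals $w_1,w_2,\ldots$. With $N_j=1+w_1M_1+\ldots+w_jM_j$, they
will satisfy the following conditions.
\begin{en\text{}umerate}[(A)]
\item The rules $r_j$ and $r_{j+1}$ agree on all strings of length at most
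$\ell_{j+1}$.
\item $N_j(r_j(Y\restr n))\leq 2-2^{-j}$ for all $n\geq\ell_j$.
\item If $j\geq1$, there is a $p\leq\ell_j$ such that, for all $n\geq\ell_j$,
the computation $\varphi_p(\la\ell_j,n\ra)$ halts within $t(n)$ steps and
outputs the set $\{r_j(\sigma):|\sigma|=n\}$.
\end{enumerate}
Start with $\ell_0=0$ and the rule $r_0$ that always replies $0$. As $N_0=1$,
condition (B) holds.

Suppose that step $j$ is complete, and let $\varepsilon=2^{-j-2}$. For every
$\ell$ put
\[
N^\ell=N_j+\varepsilon\,4^{-\ell}M_{j+1}.
\]
Let $r^\ell$ be the rule that agrees with $r_j$ on strings of length at most
$\ell$ and plays against $N^\ell$ from then on. That is, for
$|\sigma|\geq\ell$ we let $r^\ell(\sigma i)=r^\ell(\sigma)ik$, where $k$ is the
least bit with
\[
N^\ell(r^\ell(\sigma)ik)\leq N^\ell(r^\ell(\sigma)i).
\]
Only finitely many martingales are involved and all of them are total. Hence
$N^\ell$ and $r^\ell$ are total and recursive, uniformly in $\ell$.

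Let $S_\ell(\sigma)=N^\ell(r^\ell(\sigma))$. This is at least $1$, and for
$|\sigma|\geq\ell$ we have
\[
S_\ell(\sigma0)+S_\ell(\sigma1)\leq
N^\ell(r^\ell(\sigma)0)+N^\ell(r^\ell(\sigma)1)=2S_\ell(\sigma).
\]
On strings of length $2\ell$ the martingale $M_{j+1}$ is at most $4^\ell$. So
(B) gives $S_\ell(Y\restr\ell)\leq 2-2^{-j}+\varepsilon$ for all
$\ell\geq\ell_j$. By Proposition~\ref{restart}, infinitely many $\ell$ satisfy
\begin{equation}\label{safe}
S_\ell(Y\restr n)\leq 2-2^{-j}+2\varepsilon=2-2^{-j-1}
\qquad\text{for all } n\geq\ell .
\end{equation}

Let $p$ be an index of the total recursive function that maps $\la\ell,n\ra$
to the set $\{r^\ell(\sigma):|\sigma|=n\}$. Let $T(n)$ be the largest running
time of $\varphi_p(\la\ell,n\ra)$ for $\ell\leq n$. Note that $p$ and $T$ are
fixed before $\ell$ is chosen. As $T$ is recursive, we can choose an
$\ell>\max\{\ell_j,p\}$ which satisfies (\ref{safe}) and is so large that
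$T(n)\leq t(n)$ for all $n\geq\ell$. Put $\ell_{j+1}=\ell$, $r_{j+1}=r^\ell$
and $w_{j+1}=\varepsilon 4^{-\ell}$. Then (A), (B) and (C) continue to hold.

By (A) there is a set $X=Y\oplus Z$ such that $X\restr 2n=r_j(Y\restr n)$
whenever $n\leq\ell_{j+1}$. Let $i\geq1$ and $n\geq\ell_i$, and take $j\geq i$
with $\ell_j\leq n<\ell_{j+1}$. By (B),
\[
w_iM_i(X\restr 2n)\leq N_j(r_j(Y\restr n))\leq 2 .
\]
A martingale at most doubles in one step, so $M_i$ is bounded on $X$. Thus $X$
is recursively random.

Finally, let $g\leq_T A$ escape $t$. Given $n$, run $\varphi_p(\la\ell,n\ra)$
for $g(n)$ steps, for all $p,\ell\leq n$. Keep those outputs which are sets of
at most $2^n$ strings of length $2n$, and let $C_n$ be the class of all
extensions of the strings so obtained. This is an $A$-recursive sequence of
closed-open sets with $\mu(C_n)\leq(n+1)^2\,2^{-n}$.

There are infinitely many $n\geq\ell_1$ with $g(n)>t(n)$. For each of them,
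condition (C), applied to the $j$ with $\ell_j\leq n<\ell_{j+1}$, shows that
$X\in C_n$. By Proposition~\ref{facts}(b), $X$ is not Schnorr random relative
to $A$.
\end{proof}

\noindent
We turn to the hyperimmune-free oracles. Miller and Nies showed that Chaitin's
$\Omega$ is not Martin-L\"of random relative to any nonrecursive
hyperimmune-free set; see~\cite[Section~8.1]{Nies09}. We need the stronger
statement that it is not even recursively random. The first step is a
compactness argument of a familiar kind, for which we claim no novelty.

\begin{prop}\label{compact}
Let $P\subseteq 2^\omega\times2^\omega$ be a $\Pi^0_1$ class. Suppose that
$(A,Y)\in P$, where $A$ is hyperimmune-free and $Y\leq_T K$. Then there is a
$\Pi^0_1$ class $Q$ such that $A\in Q$ and $(E,Y)\in P$ for all $E\in Q$.
\end{prop}

\begin{proof}
Write $P=\bigcap_nP_n$ for a decreasing recursive sequence of closed-open sets.
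Let $Y_0,Y_1,\ldots$ be a recursive sequence of finite sets converging to $Y$.
Since $P_n$ is open, there is for every $n$ a least $s\geq n$ with
$(A,Y_s)\in P_n$. This $s$ is an $A$-recursive function of $n$, so it has a
recursive upper bound $b(n)$. The $\Pi^0_1$ class
\[
Q=\{E:\forall n\,\exists s\,[\,n\leq s\leq b(n)\wedge (E,Y_s)\in P_n\,]\}
\]
contains $A$. If $E\in Q$, then for every $m$ there are arbitrarily large $s$
with $(E,Y_s)\in P_m$. Since $P_m$ is closed, it contains $(E,Y)$.
\end{proof}

\noindent
It is therefore enough to let \emph{some} member of each infinite $\Pi^0_1$
class win. Our martingale reads the halting problem off the set on which it is
betting, uses it to locate many members of the class, and assigns to each of
them a different guess about the next bits.

\begin{thm}\label{hif}
Let $Y\equiv_T K$. There is a truth-table martingale $L$ such that $L^A$
succeeds on $Y$ for every nonrecursive hyperimmune-free set $A$.
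\end{thm}

\begin{proof}
Let $Q_0,Q_1,\ldots$ be an effective list of the $\Pi^0_1$ subclasses of
$2^\omega$. A \emph{$k$-list} is a family of $4^k$ distinct strings
$\alpha_\tau$ of equal length, indexed by the strings $\tau\in\{0,1\}^{2k}$.
The oracle $K$ can decide whether a string has an extension in $Q_e$. As
$K\leq_T Y$, there is an oracle machine $\Theta$ with the following property.
If $k=\la e,i\ra$ and $Q_e$ is infinite, then $\Theta^Y(k)$ outputs a $k$-list
all of whose members have extensions in $Q_e$.

Say that $k$ is \emph{announced at $s$ along} a set $B$ if $s$ is the least
number with $s\geq k$ such that $\Theta^B(k)$ outputs a $k$-list within $s$
steps, using only queries below $s$. This can be decided from $k$ and
$B\restr s$.

For an oracle $E$, the martingale $L_k^E$ starts with capital $1$ and does not
bet until $k$ is announced along the sequence it is reading. If $E$ extends a
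member $\alpha_\tau$ of the announced list, then $L_k^E$ stakes all its
capital, bit by bit, on the next $2k$ bits being $\tau$, and makes no bets
afterwards. If $E$ extends no member of the list, it never bets. These
martingales are total for every $E$, uniformly in $k$, and $L_k^E(\sigma)=1$
for $k\geq|\sigma|$. Hence
\[
L^E=\sum_k 2^{-k}L_k^E
\]
is a truth-table martingale with rational values.

Let $A$ be hyperimmune-free, and suppose that $L^A$ is bounded on $Y$ by a
natural number $c$. Apply Proposition~\ref{compact} to
\[
P=\{(E,B):\forall n\,[L^E(B\restr n)\leq c]\}.
\]
This gives a class $Q_e$ containing $A$ such that, for every $E\in Q_e$, the
martingale $L^E$ is bounded by $c$ on $Y$.

Assume that $Q_e$ is infinite, and choose $k=\la e,i\ra$ with $2^k>c$. Then $k$
is announced along $Y$ at some $s$. Let $\tau=Y(s)\ldots Y(s+2k-1)$, and take
$E\in Q_e$ extending $\alpha_\tau$. All $2k$ bets of $L_k^E$ on $Y$ are
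correct, so
\[
L^E(Y\restr(s+2k))\geq 2^{-k}\cdot 4^k>c,
\]
a contradiction. Thus $Q_e$ is finite. The members of a finite $\Pi^0_1$ class
are recursive, and so $A$ is recursive.
\end{proof}

\begin{thm}[{answer to the question from \cite[Section~1]{Blog}}]\label{main}
There is a set $X\leq_T K'$, of the form $\Omega\oplus Z$, with the following
properties:
\begin{enumerate}
\item $X$ is recursively random;
\item $X$ is not Schnorr random relative to any oracle of hyperimmune degree;
\item $X$ is not recursively random relative to any nonrecursive oracle.
\end{enumerate}
\end{thm}

\begin{proof}
The set $\Omega$ is Martin-L\"of random and Turing equivalent to $K$. Apply
Theorem~\ref{reply} to $Y=\Omega$ and the function $t$ of Theorem~\ref{slow},
and let $X=\Omega\oplus Z$ be the result. These two theorems give the first two
items.

For the third item, let $A$ be nonrecursive. If $A$ has hyperimmune degree,
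the second item applies. If $A$ is hyperimmune-free, then $\Omega$ is not
recursively random relative to $A$ by Theorem~\ref{hif}, and hence neither is
$X$ by Proposition~\ref{facts}(c).

It remains to check that $K'$ can carry out the construction of
Theorem~\ref{reply}. It can list indices for the martingales $M_j$. From these
and the earlier choices, one obtains $p$ and an index of $T$ effectively. By
Theorem~\ref{slow}, $K'$ then finds a number from which on $T(n)\leq t(n)$.
Condition (\ref{safe}) is $\Pi^0_1$ relative to $\Omega$, so $K'$ can decide it
and search for $\ell_{j+1}$.
\end{proof}

\section{Single Witnesses for Lowness}

\noindent
Let $\MLR\subseteq\CR\subseteq\SR\subseteq\WR$ be the classes of Martin-L\"of,
recursively, Schnorr and Kurtz random sets. If $\D$ is one of them, $\D^A$
denotes its relativisation to $A$.

\begin{df}\rm
For two of these classes $\C\subseteq\D$, let
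$\Low(\C,\D)=\{A:\C\subseteq\D^A\}$. A \emph{single witness} for
$\Low(\C,\D)$ is a set $X\in\C$ such that
\[
\{A:X\in\D^A\}=\Low(\C,\D).
\]
\end{df}

\noindent
Theorem~\ref{main} provides a single witness for $\Low(\CR,\CR)$. In this
section we decide the other nine cases, and we show that the martingales in
Theorem~\ref{main} cannot be obtained uniformly from the oracles.

\subsection{Schnorr Randomness and Traceability}

\noindent
Terwijn and Zambella~\cite{TZ} proved that if $A$ is recursively traceable,
then every Schnorr random set is Schnorr random relative to $A$. Kjos-Hanssen,
Nies and Stephan~\cite{KNS} showed that $\Low(\CR,\SR)$ and $\Low(\SR,\SR)$
contain no other oracles. The next proof combines the independent blocks used
in~\cite{TZ} with Proposition~\ref{compact}.

\begin{thm}\label{trace}
Let $Y\leq_T K$ be Martin-L\"of random and let $A$ be hyperimmune-free. If $Y$
is Schnorr random relative to $A$, then $A$ is recursively traceable.
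\end{thm}

\begin{proof}
Fix a recursive array of pairwise disjoint finite sets $I_{n,v}$ with
$|I_{n,v}|=n$, and let $C_{n,v}=\{B:B\cap I_{n,v}=\emptyset\}$. These classes
are independent, and $\mu(C_{n,v})=2^{-n}$.

Let $f\leq_T A$, and write $f=\Gamma^A$ as in Proposition~\ref{facts}(a). By
Proposition~\ref{facts}(b), there is an $n_0$ such that $Y\notin C_{n,f(n)}$
for all $n\geq n_0$. Apply Proposition~\ref{compact} to
\[
P=\{(E,B):\forall n\geq n_0\,[B\notin C_{n,\Gamma^E(n)}]\}
\]
and let $Q$ be the resulting class. Put $V_n=\{\Gamma^E(n):E\in Q\}$. Then
$f(n)\in V_n$, and $Y\notin C_{n,v}$ whenever $n\geq n_0$ and $v\in V_n$.

Write $Q=\bigcap_sG_s$ for a decreasing recursive sequence of closed-open sets,
and put $V_{n,s}=\{\Gamma^E(n):E\in G_s\}$. Since $\Gamma$ is total on all
oracles, these are finite sets that can be computed from $n$ and $s$. They
decrease with $s$, and by compactness $V_{n,s}=V_n$ for all large $s$.
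Consider the uniformly $\Sigma^0_1$ classes
\[
U_n=\bigcup_{s\,:\,|V_{n,s}|\geq 4^n}
\{B:\forall v\in V_{n,s}\,[B\notin C_{n,v}]\}.
\]
The terms of this union increase with $s$. Hence independence gives
\[
\mu(U_n)\leq(1-2^{-n})^{4^n}\leq\exp(-2^n)\leq2^{-n}.
\]
So the $U_n$ form a Solovay test, and $Y$ lies in only finitely many of them.

If $n\geq n_0$ and $|V_n|\geq4^n$, then $Y\in U_n$. Therefore $|V_n|<4^n$ for
all $n$ from some $n_1$ on. For $n\geq n_1$ let $D_n=V_{n,s}$, where $s$ is
least with $|V_{n,s}|<4^n$. For $n<n_1$ let $D_n=\{f(n)\}$. This is a recursive
sequence with $f(n)\in D_n$ and $|D_n|\leq4^n$, and the bound does not depend
on $f$.
\end{proof}

\begin{thm}\label{schnorr}
The set $X$ of Theorem~\ref{main} is Schnorr random relative to an oracle $A$
iff $A$ is recursively traceable.
\end{thm}

\begin{proof}
As $X$ is Schnorr random, the direction from right to left is the result of
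Terwijn and Zambella. Conversely, let $X\in\SR^A$. Then $A$ is
hyperimmune-free by Theorem~\ref{main}, and $\Omega\in\SR^A$ by
Proposition~\ref{facts}(c). Now Theorem~\ref{trace} applies.
\end{proof}

\subsection{Limits of the Construction}

\noindent
In Theorem~\ref{hif} one machine serves for all nonrecursive hyperimmune-free
oracles. No machine does so for all nonrecursive oracles. This follows by
averaging over the oracle, as in the work of Buss and Minnes~\cite{BussMinnes}
and in~\cite[Section~3.2]{KST}.

\begin{prop}\label{nonuniform}
Let $X$ be recursively random. No oracle machine computes, from every
nonrecursive oracle, a martingale that succeeds on $X$.
\end{prop}

\begin{proof}
Suppose that $\Phi$ is such a machine. Define a recursive map $T$ on strings as
follows. Let $T(\lambda)=\lambda$, and let $T(\tau i)$ be the first extension
of $T(\tau)i$ found with which, as oracle, $\Phi$ halts on all strings of
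length at most $|\tau|$. Every string has a nonrecursive extension. Hence the
search always ends, and the values found obey the martingale condition. So
$M^E=\Phi^{T(E)}$ is a truth-table martingale, where
$T(E)=\bigcup_nT(E\restr n)$. As $T(E)\equiv_T E$, the martingale $M^E$
succeeds on $X$ for every nonrecursive $E$.

The usual savings construction is uniform in the oracle, so we may assume that
$M^E(X\restr n)$ tends to infinity for all these $E$. By Fatou's Lemma, the
recursive martingale $\sigma\mapsto\int M^E(\sigma)\,d\mu(E)$ then succeeds on
$X$, a contradiction.
\end{proof}

\noindent
The classes $\Low(\C,\WR)$ were determined by Greenberg and Miller~\cite{GM}.
A routine forcing argument will rule out single witnesses for them. Recall that
a Kurtz test is a recursive sequence of closed-open sets $G_n$ with
$\mu(G_n)\leq2^{-n}$, and that a set passes the test if it lies outside
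some~$G_n$.

\begin{prop}\label{kurtz}
Every Kurtz random set $X$ is Kurtz random relative to some high oracle.
\end{prop}

\begin{proof}
Let $f_0,f_1,\ldots$ list the recursive functions and $\Phi_0,\Phi_1,\ldots$
the oracle machines. We build a function $g$ as the union of finite sequences
$\rho_e$, starting with the empty one. Call an extension $\rho$ of $\rho_e$
\emph{$e$-admissible} if $\rho(x)\geq f_i(x)$ whenever $i\leq e$ and
$|\rho_e|\leq x<|\rho|$. For fixed $e$ this is a recursive condition. Say that
$\rho$ \emph{answers} $n$ if $\Phi_e^\rho(n)$ outputs a closed-open set of
measure at most $2^{-n}$.

If some $n$ is answered by no $e$-admissible $\rho$, let $\rho_{e+1}$ be any
proper $e$-admissible extension of $\rho_e$. Otherwise search, for each $n$,
for an $e$-admissible $\rho$ that answers $n$, and let $G_n$ be its output.
This is a Kurtz test, so $X\notin G_n$ for some $n$. Let $\rho_{e+1}$ be
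$e$-admissible and properly extend the $\rho$ found for this $n$.

Every initial segment of $g$ that extends $\rho_e$ is $e$-admissible. Hence
either $\Phi_e^g$ is not a Kurtz test relative to $g$, or $X$ passes it. Also
$g$ dominates all recursive functions, so its graph is high by Martin's
Theorem.
\end{proof}

\noindent
We can now give the complete picture.

\begin{thm}
The following table shows whether $\Low(\C,\D)$ has a single witness.
\[
\begin{array}{c|cccc}
 & \D=\MLR & \D=\CR & \D=\SR & \D=\WR\\ \hline
\C=\MLR & \text{no} & \text{no} & \text{no} & \text{no}\\
\C=\CR & & \text{yes} & \text{yes} & \text{no}\\
\C=\SR & & & \text{yes} & \text{no}\\
\C=\WR & & & & \text{no}
\end{array}
\]
One set $X\leq_T K'$ serves in all three positive cases.
\end{thm}

\begin{proof}
The positive entries follow from Theorems~\ref{main} and~\ref{schnorr}.

For the first row, let $X\in\MLR$ and let $A$ be Martin-L\"of random relative
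to $X$. By van Lambalgen's Theorem, $X\in\MLR^A\subseteq\D^A$. But $A$ itself
lies in $\MLR$ and not in $\WR^A$, so $A\notin\Low(\MLR,\D)$.

For the rest of the last column, let $X\in\C$, where $\CR\subseteq\C$. By
Proposition~\ref{kurtz} there is a high $A$ with $X\in\WR^A$. Nies, Stephan and
Terwijn~\cite{NST} showed that every high set computes a recursively random
set. Such a set lies in $\C$ and not in $\WR^A$, so $A\notin\Low(\C,\WR)$.
\end{proof}

\noindent
We do not know whether Theorem~\ref{main} can be strengthened in either of the
following ways.

\begin{que}
Is there a recursively random set $X\leq_T K$ that is covered by every
nonrecursive oracle? Is there a partial-recursively random set with this
property?
\end{que}

\noindent
Our construction needs $K'$ to choose the moments at which the rule changes.
It needs the totality of the martingales to obtain a time bound $T$ that does
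not depend on these moments. The second part may also be asked for
Kolmogorov--Loveland randomness. There Kjos-Hanssen~\cite{KH} recently proved
the analogue of the theorem of Nies, again with a random set that depends on
the oracle.

\end{document}
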